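\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\tor}{\operatorname{tor}}

\begin{document}

\title[Contact volume and transverse rotation]{Contact volume and transverse rotation for Reeb flows on the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp upper and lower bounds for the volume of a contact form on the 3-sphere whose Reeb flow has an annulus-like section bounded by a Hopf link, possibly with multiplicities. The bounds involve only the two periods, the area of the section and the extreme rates of transverse rotation. No convexity, integrability or genericity is assumed. We deduce a family of sharp systolic inequalities, among them the bound $2$ proposed by Abbondandolo, Bramham, Hryniewicz and Salom\~ao, under a non-resonance condition and a rotation condition. We also show that on a strictly convex energy level a volume deficit forces an explicit list of periodic orbits.
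\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper asks what the global surfaces of section of a Reeb flow on $S^3$ say about its volume.

Let $\lambda$ be a contact form on $S^3$, with contact structure $\xi$ and Reeb vector field $R$. We orient $S^3$ by $\lambda\wedge d\lambda$, write $\vol(\lambda)=\int\lambda\wedge d\lambda$, and denote by $T_{\min}$ the least period of a closed Reeb orbit. The \emph{systolic ratio} is $T_{\min}^2/\vol(\lambda)$. The \emph{rotation number} of a closed orbit is the mean number of turns per period made by the linearized flow in a global frame of $\xi$. The form is \emph{dynamically convex} if all closed orbits have Conley--Zehnder index at least $3$, or equivalently rotation number greater than $1$. A simple closed orbit that is unknotted and has self-linking number $-1$ is a \emph{Hopf orbit}.

Hofer, Wysocki and Zehnder~\cite{HWZ} proved that strictly convex energy levels in $\R^4$ are dynamically convex, and that dynamically convex flows have disk-like global surfaces of section. The orbits bounding such disks were determined in~\cite{Hry}.

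\begin{theorem}[Hryniewicz]\label{hry}
For a dynamically convex contact form on $S^3$, the boundaries of disk-like global surfaces of section are exactly the Hopf orbits. Every fixed point of the return map of such a disk gives another Hopf orbit.
\end{theorem}

By a \emph{Hopf link} we mean a pair $L=P_0\cup P_1$ of Hopf orbits forming a topological Hopf link with linking number $+1$. By Theorem~\ref{hry} every dynamically convex flow has one. We write $T_0,T_1$ for the periods and $\rho_0,\rho_1$ for the rotation numbers.

Abbondandolo, Bramham, Hryniewicz and Salom\~ao used disk-like sections to study the systolic ratio. In~\cite{ABHS1} they showed that it is at most $1$ near the round sphere, and that it is unbounded on tight contact forms. In~\cite{ABHS2} they proved the following.

\begin{theorem}[Abbondandolo, Bramham, Hryniewicz and Salom\~ao]\label{abhs}
There are dynamically convex contact forms on $S^3$ with systolic ratio arbitrarily close to $2$.
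\end{theorem}

They asked whether dynamical convexity bounds the systolic ratio, whether the bound is $2$, and more generally how a large systolic ratio forces small transverse rotation. The boundedness question is still listed as open in~\cite{HLOQS}. The difficulty is that volume can be removed by twisting the flow in thin tubes, without changing its short orbits.

We determine the exact rate of exchange between volume and rotation when the flow is non-resonant around a Hopf link. We do not settle the questions of~\cite{ABHS2} for all dynamically convex forms, since the resonant case is not covered.

Let $M\simeq T^2\times[0,1]$ be the manifold obtained by blowing up $S^3$ along a Hopf link $L$. The Reeb flow extends to $M$. The group $H^1(M;\Z)$ has the basis $\ell_i=\link(\cdot,P_i)$, $i=0,1$. An invariant probability measure $\nu$ on $M$ has mean linking rates $\ell_0(\nu)$, $\ell_1(\nu)$ and a mean rate of transverse rotation $\rho(\nu)$, see Section~\ref{prelim}. A closed trajectory has \emph{type} $(p,q)$ if $\ell_1=p$ and $\ell_0=q$ on it.

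\begin{defn}
A pair of coprime integers $p,q\geq0$ is \emph{non-resonant} for $L$ if $q\ell_1(\nu)\neq p\ell_0(\nu)$ for every invariant probability measure $\nu$ on $M$. In this case we set
\[
a=|qT_1-pT_0|,\qquad r_-=\inf_\nu\frac{\rho(\nu)}{|q\ell_1(\nu)-p\ell_0(\nu)|},\qquad r_+=\sup_\nu\frac{\rho(\nu)}{|q\ell_1(\nu)-p\ell_0(\nu)|}.
\]
\end{defn}

A non-resonant pair determines an annulus-like cross-section of the flow on $M$. Its area is $a$, and $r_\pm$ are the extreme mean numbers of turns of the linearized flow per return to it. Our main result is the following.

\begin{theorem}\label{main}
Let $\lambda$ be any contact form on $S^3$, let $L$ be a Hopf link of its Reeb flow, and let $(p,q)$ be non-resonant for $L$. Then
\begin{equation}\label{main_ineq}
r_-\,a^2\ \leq\ \vol(\lambda)-T_0T_1+a\,(T_0+T_1)\ \leq\ r_+\,a^2 .
\end{equation}
\end{theorem}

Both inequalities are sharp even when $r_-<r_+$, see Section~\ref{examples}. The return map may have arbitrary entropy, and no constant in~\eqref{main_ineq} depends on $(p,q)$ or on the derivatives of $\lambda$.

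For $(p,q)=(1,0)$ the section is a disk. In that case~\eqref{main_ineq} follows from two known facts about disk maps: the Calabi invariant is the mean winding number of pairs of points~\cite{GG}, and the winding of a pair equals the torsion at some point of the segment joining them~\cite{BR,Fl}. This argument needs straight segments along which the frame is constant. It is not available for the other sections, where the global frame turns $p+q$ times along the core of the annulus. These are the sections of small area, and they are what makes the following application possible.

\begin{theorem}\label{systolic}
Let $\lambda$ be any contact form on $S^3$ and $L$ a Hopf link with $T_0\leq T_1$. Let $n$ be an integer nearest to $T_1/T_0$. Suppose that $(n,1)$ is non-resonant and that $r_-\geq r$, where $-1<r\leq2$. Then
\[
T_{\min}^2\leq T_0^2\leq\frac{4}{1+r}\,\vol(\lambda).
\]
The constant in the second inequality is optimal for every such $r$. For $1\leq r\leq 2$ it is also the optimal bound for the systolic ratio, even among dynamically convex forms satisfying these hypotheses.
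\end{theorem}

The value $r=1$ gives the constant $2$ of Theorem~\ref{abhs}. Note that $r_-\geq1$ asks for one turn per return, whereas dynamical convexity asks for more than one turn per period.

We say that $\lambda$ has \emph{non-negative rotation} if $\rho(\nu)\geq0$ for all invariant measures. Strictly convex energy levels have this property, as do the lifted regularized levels of the planar circular restricted three-body problem below the first critical value, see~\cite[Section 1]{HS}. For these flows Theorem~\ref{main} produces closed orbits, with no non-resonance hypothesis.

\begin{theorem}\label{forcing}
Let $\lambda$ be dynamically convex with non-negative rotation, and let $L$ be any Hopf link. Let $p,q\geq1$ be coprime integers with
\begin{equation}\label{deficit}
(T_0+T_1)\,|qT_1-pT_0|<T_0T_1-\vol(\lambda).
\end{equation}
Then $S^3\setminus L$ contains a closed Reeb orbit of type $(p,q)$, unless $p/q$ equals $\rho_1-1$ or $(\rho_0-1)^{-1}$.
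\end{theorem}

In the Poincar\'e--Birkhoff theorem of Hryniewicz, Momin and Salom\~ao~\cite{HMS}, such orbits come from a difference between these two exceptional numbers. Here they come from the volume, and the two numbers may coincide.

\begin{cor}\label{few}
Let $\lambda$ and $L$ be as in Theorem~\ref{forcing}, with $T_0\leq T_1$ and $\rho_0,\rho_1$ irrational. If $P_0$ and $P_1$ are the only Hopf orbits, then the systolic ratio is at most $4$. If moreover there is no orbit of type $(3,2)$, then it is at most $9/5$.
\end{cor}

\noindent{\bf Outline of main arguments.} A lower bound for the rotation provides a vector field $V$, tangent to the sections, which the linearized flow always crosses in the same direction. We subtract from $\lambda$ a closed form so that the difference $\lambda'$ vanishes on one boundary torus $A$ of $M$. This accounts for the term $T_0T_1$. We then push each trajectory along $\pm V$ until it reaches $A$. By the twisting property this can only decrease the integral of $\lambda'$. The push is discontinuous along finitely many surfaces, and each discontinuity costs the area of a disk in the section. The flow crosses all these surfaces in the same direction, so their flux is a homological quantity. A comparison of neighbouring disks shows that the mean cost of a crossing is at most $a/2$, which gives the sharp constant. This is carried out in Section~\ref{section_main}. The applications and examples are in Section~\ref{section_appl}.

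\section{Preliminaries}\label{prelim}

Except in Lemma~\ref{caps}, angles are measured in turns.

\subsection{Blow-up and asymptotic cycles}

Choose coordinates $\R/\Z\times\R^2$ near $P_i$ such that, along $P_i$, the second factor is $\xi$ with its global frame. Passing to polar coordinates in $\R^2$, with angle $\varphi\in\R/\Z$, replaces $P_i$ by a torus $\partial_iM$. The field $R$ lifts to a smooth nowhere vanishing vector field on $M$ tangent to the boundary, and its flow on $\partial_iM$ is the linearized flow on rays. We keep the names $R$ and $\lambda$ for the lifted objects.

For $c\in H^1(M;\R)$ and a finite invariant measure $\nu$, put $c(\nu)=\int\eta(R)\,d\nu$, where $\eta$ is any closed form representing $c$~\cite{Sch}. For the Liouville measure $\mu=\lambda\wedge d\lambda$ we have $c(\mu)=\int\eta\wedge d\lambda$, the integral of $d\lambda$ over a surface dual to $c$. Taking a Seifert surface of $P_i$ gives
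\begin{equation}\label{liouville}
\ell_i(\mu)=T_i .
\end{equation}
The pull-back of $\lambda$ to $\partial_iM$ is closed and represents the restriction of $T_i\ell_{1-i}$. So there is a closed form $\eta_i$ on $M$ with the same pull-back to $\partial_iM$ as $\lambda$. Restriction to $\partial_iM$ is an isomorphism on $H^1$, so any such form satisfies
\begin{equation}\label{topological}
\int_M(\lambda-\eta_i)\wedge d\lambda=\vol(\lambda)-T_0T_1 .
\end{equation}

We will use a standard fact repeatedly: a continuous function with positive integral for every invariant probability measure has positive time averages over all sufficiently long orbit segments. Suppose that $c$ is a primitive integral class with $c(\nu)>0$ for all invariant probability measures, let $\eta$ represent it, and let $\phi_t$ be the flow. For large $T$ the closed form
\begin{equation}\label{average}
\frac1T\int_0^T\phi_t^*\eta\,dt
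\end{equation}
is positive on $R$. It is therefore the differential of a fibration $\theta:M\to\R/\Z$ transverse to the flow, as in~\cite{Sch,Fried}. The fibers are connected and orientable with fundamental group $\ker c\simeq\Z$, so they are annuli. Their $d\lambda$-area is $c(\mu)$. The positivity of $c$ is not affected by a change of time.

\subsection{Rotation and torsion}\label{rot}

Consider a linear flow on a framed oriented plane bundle, covering a flow on a compact manifold. The changes of angle of two vectors along the same orbit segment differ by less than one. Hence the mean angular speed is the same for all invariant lifts of a given invariant measure to the bundle of rays~\cite{Ru}. For a measure $\nu$ on $M$ we define $\rho(\nu)$ as this number for the push-forward of $\nu$ to $S^3$ and the bundle $\xi$ with a global frame.

Now suppose that the flow on $M$ is transverse to a fibration by annuli. Let $E=TM/\R R$, with the orientation given by $d\lambda$ in the interior. It is isomorphic to the tangent bundle of the fibers. The monodromy preserves the orientation and each boundary circle, so the fibration is trivial. The angular direction of the annulus then gives a nowhere vanishing section $e$ of $E$ which spans $T\partial M/\R R$ along $\partial M$. Let $\tor(\nu)$ be the mean angular speed of the linearized flow on $E$ relative to $e$.

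\begin{lemma}\label{frames}
$\rho(\nu)=\tor(\nu)+\ell_0(\nu)+\ell_1(\nu)$ for every invariant measure $\nu$ on $M$.
\end{lemma}

\begin{proof}
The restriction of $\ell_0+\ell_1$ to $\partial_iM$ is $[d\varphi]$. Indeed both classes equal $1$ on the meridian, while on a curve $\varphi=\text{const}$ we have $\ell_i=sl(P_i)=-1$ and $\ell_{1-i}=1$.

In the interior $E\simeq\xi$, and the winding of $e$ relative to the global frame is a class in $H^1(M;\Z)$. Near $\partial_iM$ the section $e$ is homotopic to $\pm\partial_\varphi$, whose winding is $[d\varphi]$. So this class is $\ell_0+\ell_1$. For an ergodic measure carried by the interior, the formula follows from the ergodic theorem, applied along times at which a typical orbit returns to a fixed compact subset of the interior.

For a measure on $\partial_iM$ we have $\tor(\nu)=0$, because the line $T\partial M/\R R$ is invariant. Also $\rho(\nu)=\int d\varphi(R)\,d\nu=(\ell_0+\ell_1)(\nu)$. The general case follows by ergodic decomposition.
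\end{proof}

\subsection{Twisting vector fields}

In this subsection and in~\ref{leaves}--\ref{cost} we work in a more general setting. Here $M\simeq T^2\times[0,1]$, the vector field $X$ is nowhere zero and tangent to $\partial M$, and $E=TM/\R X$ is oriented.

\begin{defn}
A section $V$ of $E$ is \emph{twisting} if $(V,[X,V])$ is a negative basis of $E$ at every point.
\end{defn}

This says that vectors carried by the linearized flow cross the line $\R V$ transversely and counterclockwise. It is invariant under a change of time and under $V\mapsto-V$.

\begin{defn}\label{adapted}
Let $b\in H^1(M;\Z)$. A \emph{twisting pair of class $b$} consists of a fibration $\theta:M\to\R/\Z$ by annuli with $d\theta(X)>0$, and a twisting section $V$, with the following property. There is a map $w:\partial M\to\R/\Z$ in the class $2b|_{\partial M}$ such that $dw(X)>0$, $dw\wedge d\theta\neq0$ on $\partial M$, and $w^{-1}(0)$ is the set $C$ of points where $V$ is tangent to $\partial M$.
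\end{defn}

\begin{lemma}\label{existence}
Let $e$ be a nowhere vanishing section of $E$ tangent to $\partial M$ along the boundary, and define $\tor$ by means of $e$. Let $b,c\in H^1(M;\Z)$ be linearly independent, with $c$ primitive. Assume that
\[
c(\nu)>0\quad\text{and}\quad\tor(\nu)+b(\nu)>0
\]
for all invariant probability measures. Then there is a twisting pair $(\theta,V)$ of class $b$ with $[d\theta]=c$.
\end{lemma}

\begin{proof}
Choose a nowhere vanishing section $V_0$ such that the winding class of $e$ relative to $V_0$ is $b$. Measuring angles from $V_0$, lift the flow on rays of $E$ to a flow
\[
(z,\vartheta)\mapsto(\phi_t(z),\Theta_t(z,\vartheta))
\]
on $M\times\R$. The mean angular speed for $\nu$ is $\tor(\nu)+b(\nu)>0$. So there is $T>0$ with $\Theta_T(z,\vartheta)>\vartheta$ everywhere. The function $G=\int_0^T\Theta_t\,dt$ satisfies $\partial_\vartheta G>0$ and $G(z,\vartheta+1)=G(z,\vartheta)+T$, and its derivative along the lifted flow is $\Theta_T-\vartheta>0$. Thus $\{G=0\}$ is a smooth graph over $M$ which the lifted flow crosses upwards. It defines a twisting section $V$ homotopic to $V_0$.

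The angle from $\R V$ to the invariant line $T\partial M/\R X$ is a map $\partial M\to\R/\frac12\Z$ with zero set $C$. Its derivative along $X$ is positive on $C$. Hence $C$ is a closed curve, possibly disconnected, which is transverse to $X$ and dual to $2b|_{\partial M}$. For measures on $\partial M$ we have $\tor=0$ and so $b>0$. Therefore all long orbit segments in $\partial M$ meet $C$.

Change time on $M$ so that the return time to $C$ is $1$, and let $w:\partial M\to\R/\Z$ be the time elapsed since visiting $C$. The flow on $\partial M$ permutes the level sets of $w$. The class $b$ vanishes on their components, so $c$ does not. Hence $c$ has a closed representative $\eta$ on $M$ which is nowhere zero on the tangents to these level sets: take a linear form on each boundary torus, in coordinates in which $w$ is linear, and extend it. The average~\eqref{average} keeps this property and gives the required fibration.
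\end{proof}

\section{Proof of the volume inequality}\label{section_main}

The core of the paper is the next statement. It does not use the contact condition.

\begin{propn}\label{core}
Let $(\theta,V)$ be a twisting pair of class $b$, and normalize $X$ by $d\theta(X)=1$. Let $\lambda$ be a $1$-form on $M$ such that $\omega=d\lambda$ satisfies $i_X\omega=0$ and is a positive area form on the interior of the fibers, with total area $a$. Let $\mu$ be the invariant measure defined by $d\theta\wedge\omega$. Then there is a component $A$ of $\partial M$ such that
\[
\int_M\lambda'(X)\,d\mu\ \geq\ -a\,b(\mu)
\]
for every primitive $\lambda'$ of $\omega$ whose pull-back to $A$ vanishes.
\end{propn}

We view $V$ as a vector field tangent to the fibers $F_\theta$, extend it slightly beyond the boundary, and denote its flow by $\psi_s$. Fix a smooth family $\Omega$ of area forms on the fibers, positive up to the boundary. Let $\alpha$ be the $1$-form with $\alpha(X)=0$ that restricts to $i_V\Omega$ on the fibers. Then
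\begin{equation}\label{alpha}
\ker\alpha=\R X\oplus\R V,\qquad\alpha([X,V])<0,\qquad i_V\omega=g\,\alpha\ \text{ with }g\geq0 .
\end{equation}

\begin{lemma}\label{monotone}
Let $Y_0\in X+\R V$ be a vector at $z\in M$, and put $Y_s=d\psi_s(Y_0)$. As long as the $V$-orbit of $z$ stays in $M$, we have $s\,\alpha(Y_s)<0$ for $s\neq0$.
\end{lemma}

\begin{proof}
The function $h(s)=\alpha(Y_s)$ vanishes at $0$, and $h'=d\alpha(V,Y_s)$. Since $\psi_s$ preserves $\theta$ we have $d\theta(Y_s)=1$. At a zero of $h$ it follows that $Y_s\in X+\R V$, and so $h'=d\alpha(V,X)=\alpha([X,V])<0$. A function whose derivative is negative at all of its zeros has at most one zero.
\end{proof}

\subsection{The orbits of $V$ in a fiber}\label{leaves}

\begin{lemma}\label{caps}
The components of $\partial M$ can be named $A$ and $B$ so that the following holds in every fiber $F$, for some $k\geq1$.
\begin{enumerate}
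\item[(i)] $V$ is tangent to $B$ at exactly $2k$ points $z_j$, $j\in\Z/2k$, in cyclic order.
\item[(ii)] The orbit $\sigma_j$ of $z_j$ consists of two arcs $\sigma_j^-,\sigma_j^+$, which run from $z_j$ through the interior and end transversely on $A$. The arcs appear around $F$ in the order $\dots,\sigma_{j-1}^+,\sigma_j^-,\sigma_j^+,\dots$
\item[(iii)] In the region between $\sigma_j^-$ and $\sigma_j^+$, which we call a cap, the orbit of every interior point ends transversely on $A$ in both directions.
\item[(iv)] In the region between $\sigma_{j-1}^+$ and $\sigma_j^-$, which we call a band, every orbit joins $B$ to $A$ and is transverse to both.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $F$ with $\R/\Z\times[0,1]$, with coordinates $(x,y)$. On the strip covering $F$ write $V=|V|(\cos\vartheta,\sin\vartheta)$. Tangencies with the boundary occur where $\vartheta\in\pi\Z$.

Since $V$ is twisting, the differential of the angle from $\R V$ to $T\partial M/\R X$ is a positive multiple of $dw$ along $C$. Moreover $w$ is strictly monotone on each circle of $\partial F$. So each circle contains tangencies, and $\partial_x\vartheta$ is nonzero and of one sign at all of them. This sign is that of the winding number of $V$, which is the same for both circles. Replacing $y$ by $1-y$ if necessary, we may assume that $\partial_x\vartheta>0$ at every tangency. If $k\geq1$ is the winding number, there are $2k$ tangencies on each circle.

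Let $B$ correspond to $y=0$ and $A$ to $y=1$. At a tangency the orbit satisfies $\ddot y=|V|^2\partial_x\vartheta>0$. So it touches $B$ from the inside and $A$ from the outside. By continuity this description does not depend on the fiber. In particular, an orbit arriving at $A$ from the interior arrives transversely.

There are no closed orbits in $F$: a contractible one would enclose a zero of $V$, and an essential one would force $k=0$. By the Poincar\'e--Bendixson theorem every orbit leaves $F$ in both directions.

We claim that no orbit arc through the interior has both ends on $B$. Lift such an arc to the strip. Replacing $V$ by $-V$ if necessary, assume that it runs from $(x_1,0)$ to $(x_2,0)$ with $x_1<x_2$. Normalize $\vartheta$ so that $\vartheta(x_1,0)\in[0,\pi]$. The arc is simple and lies above $y=0$, so the theorem of turning tangents gives $\vartheta(x_2,0)\in[-\pi,0]$. But $\vartheta(\cdot,0)$ has positive derivative at each of its zeros, so $\vartheta(x_2,0)>0$. This proves the claim.

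Statements (i)--(iii) follow. For (iv), the orbits issuing from the open segment of $B$ between $z_{j-1}$ and $z_j$ cannot return to $B$, so they end transversely on $A$. They sweep out an open subset of the band. They converge to $\sigma_{j-1}^+$ and $\sigma_j^-$ at the two ends of the segment, so this subset is also closed in the band, and is all of it.
\end{proof}

Let $\theta$ now range over $\R$. Since $C$ is transverse to the fibers, the points $z_j(\theta)$ and the arcs $\sigma_j^\pm(\theta)$ move smoothly. The monodromy permutes them cyclically, so they have period $K=2k$. Denote by $m_j(\theta)$ the $\omega$-area of the $j$-th cap.

\begin{lemma}\label{crossing}
In the interior of $M$ the field $X$ is transverse to the surfaces swept out by the arcs $\sigma_j^\pm(\theta)$, and it crosses all of them in the same direction around the annulus.
\end{lemma}

\begin{proof}
Parametrize the union of the arcs $\sigma_j(\theta)$ by $(\theta,s)\mapsto\psi_s(z_j(\theta))$. Its tangent plane is spanned by $V$ and $Y_s=d\psi_s(z_j')$. The vector $z_j'$ is tangent to $B$, and $TB=\R X\oplus\R V$ at $z_j$. Hence $z_j'\in X+\R V$, and Lemma~\ref{monotone} applies.

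The velocity of the flow relative to the moving arc is the vertical vector $X-Y_s$, and
\[
\Omega(V,X-Y_s)=-\alpha(Y_s)
\]
has the sign of $s$. When the two arcs are oriented from $B$ to $A$, their direction is $V$ for $s>0$ and $-V$ for $s<0$. So each of them is crossed from right to left.
\end{proof}

Let $S\subset M$ be the union of all the arcs $\sigma_j^+(\theta)$, co-oriented by $X$.

\begin{lemma}\label{flux}
The flux $\int_S\omega$ equals $2b(\mu)$.
\end{lemma}

\begin{proof}
The surface $S$ has its boundary in $\partial M$, and $S\cap B=C\cap B$. By Lemma~\ref{crossing} all its components are co-oriented in the same direction around the fibers. The same is true of the components of $C\cap B$ co-oriented by $dw$. So the class dual to $S$ restricts to $\pm2b$ on $B$, and hence equals $\pm2b$.

Along long orbit segments in $B$ the integral of a closed representative of $b$ tends to $+\infty$, since $dw(X)>0$. The same holds for interior segments following them closely. These have non-negative intersection number with $S$, and this number differs from the integral of a representative of the dual class by a bounded amount. So the sign is $+$.
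\end{proof}

\subsection{Pushing trajectories to the boundary}

Let $\lambda'$ be as in Proposition~\ref{core}. The complement of $S$ in a fiber has $2k$ components. The $j$-th one, $D_j$, lies between $\sigma_{j-1}^+$ and $\sigma_j^+$. It consists of a band, the arc $\sigma_j^-$ and a cap. Choose the sign in $W=\pm V$ so that $W$ runs from $B$ to $A$ in this band, and hence also along $\sigma_j^-$.

By Lemma~\ref{caps}, the forward $W$-orbit of an interior point $z\in D_j$ stays in the interior until it reaches $A$, and it arrives transversely. Call this arc $\gamma_z$, and put
\[
U(z)=-\int_{\gamma_z}\lambda'.
\]
This function is smooth on $\operatorname{int}M\setminus S$. It extends continuously to the closure of each $D_j$, so it is bounded.

\begin{lemma}\label{potential}
On $\operatorname{int}M\setminus S$ we have $\lambda'(X)\geq dU(X)$. The two limits of $U$ at a point of $\sigma_j^+(\theta)$ differ by $\pm m_j(\theta)$.
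\end{lemma}

\begin{proof}
Since $-V$ is twisting as well, we may assume $W=V$. Let $s(z)$ be the time needed to reach $A$, and let $\pi(z)=\psi_{s(z)}(z)\in A$. Cartan's formula gives
\[
\pi^*\lambda'-\lambda'=-dU+\int_0^{s(z)}\psi_s^*(i_V\omega)\,ds ,
\]
and $\pi^*\lambda'=0$. By~\eqref{alpha} and Lemma~\ref{monotone},
\[
\lambda'(X)-dU(X)=-\int_0^{s(z)}g\,\alpha(d\psi_sX)\,ds\geq0 .
\]

Let $z\in\sigma_j^+$. Seen from $D_{j+1}$, the limiting arc $\gamma_z$ follows $\sigma_j^+$ to $A$. Seen from $D_j$, it follows $\sigma_j^+$ to $z_j$ and then $\sigma_j^-$ to $A$. So the two limits differ by $\pm\int_{\sigma_j}\lambda'$. The rest of the boundary of the cap lies in $A$, where $\lambda'$ vanishes. Stokes' theorem finishes the proof.
\end{proof}

\subsection{The cost of the discontinuities}\label{cost}

Lift the arcs $\sigma_j^\pm(\theta)$ to the universal cover of $M$, and carry them by the flow of $X$ to the strip covering $F_0$. Record each of them by the signed $\omega$-area between it and a fixed arc crossing that strip. By Lemma~\ref{crossing} we can choose the sign so that all these functions of $\theta$ are increasing. Their differentials measure the flux through the corresponding surfaces.

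Renumber the lifted caps by $j\in\Z$ in the direction of increasing area, and let $u_j(\theta)\leq v_j(\theta)$ record the two sides of the $j$-th one. Then
\begin{equation}\label{order}
v_j-u_j=m_j,\qquad v_j\leq u_{j+1},\qquad u_{j+2k}=u_j+a .
\end{equation}
If $f$ and $h$ are any two of these functions, then $f-h$ is the area between two arcs in a lifted fiber, so it is $K$-periodic. Consequently
\begin{equation}\label{swap}
\int_0^K df=\int_0^K dh,\qquad\int_0^K(f-h)\,df=\int_0^K(f-h)\,dh .
\end{equation}
Put
\[
I_j=\int_0^Km_j\,du_j=\int_0^Km_j\,dv_j .
\]

\begin{lemma}\label{half}
$I_j+I_{j+1}\leq a\int_0^Kdv_j$.
\end{lemma}

\begin{proof}
Let $f=u_{j+2k}=u_j+a$. Since $2k\geq2$, relations~\eqref{order} give $v_j\leq u_{j+1}\leq v_{j+1}\leq f$. All these functions are increasing. Using~\eqref{swap} twice, we get
\[
\begin{aligned}
I_{j+1}&\leq\int_0^K(f-u_{j+1})\,du_{j+1}=\int_0^K(f-u_{j+1})\,df\\
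&\leq\int_0^K(f-v_j)\,df=\int_0^K(f-v_j)\,dv_j=\int_0^K(a-m_j)\,dv_j .
\end{aligned}
\]
The last integral is $a\int_0^Kdv_j-I_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Let $\phi_t$ be the flow of $X$. By Lemma~\ref{potential}, for almost every $z\in F_0$,
\[
\int_0^K\lambda'(X)(\phi_t(z))\,dt\ \geq\ U(\phi_K(z))-U(z)-\sum m ,
\]
where the sum runs over the crossings of the orbit segment with $S$, and $m$ is the area of the adjacent cap at the moment of crossing. Integrate over $F_0$ with respect to $\omega$. The terms containing $U$ cancel, since $\phi_K$ preserves $\omega$. Lemmas~\ref{half} and~\ref{flux} now give
\[
K\int_M\lambda'(X)\,d\mu\ \geq\ -\sum_{j=1}^{2k}I_j\ \geq\ -\frac a2\sum_{j=1}^{2k}\int_0^Kdv_j\ =\ -\frac a2\,K\int_S\omega\ =\ -K\,a\,b(\mu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The set of invariant probability measures is convex, so one of the two classes $c=\pm(q\ell_1-p\ell_0)$ is positive on all of them. By~\eqref{liouville}, $c(\mu)=a>0$. The flow is transverse to a fibration by annuli, so Lemma~\ref{frames} applies.

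Fix a rational number $r<r_-$ and an integer $N\geq1$ with $Nr\in\Z$. Let $M_N\simeq T^2\times[0,1]$ be the $N$-fold cyclic cover of $M$ defined by $c$, and let $\mu_N$ be the lift of $\mu$. On $M_N$ the class $c/N$ is integral and primitive, and the class
\[
b=\ell_0+\ell_1-rc
\]
is integral. On a generator of $\ker c$ the class $b$ takes the value $\pm(p+q)\neq0$, so $b$ and $c$ are linearly independent. By Lemma~\ref{frames}, every invariant probability measure satisfies
\[
\tor(\nu)+b(\nu)=\rho(\nu)-rc(\nu)>0 .
\]
Lemma~\ref{existence} gives a twisting pair of class $b$ on $M_N$ with $[d\theta]=c/N$. Its fibers have area $(c/N)(\mu_N)=a$, and $b(\mu_N)=N(T_0+T_1-ra)$.

The integrals in Proposition~\ref{core} are of the form $\int\beta\wedge d\lambda$ for $1$-forms $\beta$, so they do not depend on the parametrization of the flow. Apply the proposition to the lift of $\lambda'=\lambda-\eta_i$, where $A$ covers $\partial_iM$. By~\eqref{topological},
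\[
N\bigl(\vol(\lambda)-T_0T_1\bigr)\geq-aN(T_0+T_1-ra).
\]
Letting $r\to r_-$ proves the lower bound.

For the upper bound, keep the flow, replace $\lambda$ by $-\lambda$, and reverse the orientation of $E$. This changes the sign of $\tor$, and leaves the measure $\mu$ and the area $a$ unchanged. For rational $r>r_+$ take $b=rc-\ell_0-\ell_1$. Then $-\tor(\nu)+b(\nu)=rc(\nu)-\rho(\nu)>0$. The same argument gives
\[
-\bigl(\vol(\lambda)-T_0T_1\bigr)\geq-a(ra-T_0-T_1),
\]
and we let $r\to r_+$. \qed

\begin{remark}
Suppose that $\ell_0(\nu)>0$ and $\ell_1(\nu)=\tau\ell_0(\nu)$ for all $\nu$, with $\tau$ irrational. Then $\tau=T_1/T_0$, every pair is non-resonant, and $a\,|r_\pm|$ is bounded independently of $(p,q)$. Letting $a\to0$ in~\eqref{main_ineq} gives $\vol(\lambda)=T_0T_1$. This agrees with the formula that Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu~\cite{CHHL} proved, using embedded contact homology, for flows with two closed orbits.
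\end{remark}

\section{Applications and examples}\label{section_appl}

\subsection{Sharpness}\label{examples}

We adapt the construction of~\cite{ABHS2}. Take coprime integers $T_1>T_0\geq2$, and the ellipsoid whose axes $P_0,P_1$ have these periods. All its other orbits have period $T=T_0T_1$, type $(T_1,T_0)$ and rotation number $T_0+T_1$. Its volume is $T$, so the space of orbits has area $1$. Choose $p,q\geq0$ with $|qT_1-pT_0|=1$. This pair is non-resonant, with $a=1$ and $r_\pm=T_0+T_1$.

Over a closed disk of area $u_0<1$ in the regular part of the space of orbits, the contact form can be written as $T\,dt+u\,d\varphi$. Here $t,\varphi\in\R/\Z$, and $u\in[0,u_0]$ is the radial area coordinate. Replace it there by
\[
\lambda_H=(T+H(u))\,dt+u\,d\varphi ,
\]
where $H$ is smooth and vanishes near $u_0$. The kernel of $d\lambda_H$ is spanned by $\partial_t-H'(u)\partial_\varphi$, on which $\lambda_H$ takes the value $T+H-uH'$.

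Let $r>T_0+T_1-T$ and put $\kappa=T_0+T_1-r$. Choose $H'$ with values between $0$ and $\kappa$, and equal to $\kappa$ outside a small neighbourhood of $u_0$. Then
\begin{equation}\label{period}
T+H-uH'\geq T-\max(\kappa,0)>0 .
\end{equation}
So the forms $\lambda_{sH}$, $0\leq s\leq1$, are contact forms, and $L$ remains a Hopf link. In the modified solid torus, one turn in $t$ contributes $1$ to $|q\ell_1-p\ell_0|$ and $T_0+T_1-H'(u)$ to the rotation. Thus $(p,q)$ stays non-resonant, and $\{r_-,r_+\}=\{r,T_0+T_1\}$. Moreover
\[
\vol(\lambda_H)=T+\int_0^{u_0}(H-uH')\,du=T-2\int_0^{u_0}uH'\,du .
\]
As $u_0\to1$ and the neighbourhood shrinks, the volume tends to
\[
T-\kappa=T_0T_1-(T_0+T_1)+r .
\]
Hence the lower bound in~\eqref{main_ineq} is approached when $r<T_0+T_1$, and the upper bound when $r>T_0+T_1$.

\subsection{Proof of Theorem~\ref{systolic}}

Write $\tau=T_1/T_0\geq1$ and $\epsilon=|\tau-n|\leq\frac12$, so that $a=\epsilon T_0$. We have $\tau-\epsilon\geq1$: this is an equality if $n=1$, and $\tau\geq\frac32$ otherwise. By Theorem~\ref{main},
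\[
\frac{\vol(\lambda)}{T_0^2}\geq(1-\epsilon)(\tau-\epsilon)+(r-1)\epsilon^2\geq1-\epsilon+(r-1)\epsilon^2 .
\]
For $r\leq2$ the right side is non-increasing on $[0,\frac12]$. Its value at $\frac12$ is $(1+r)/4$.

For optimality take $T_0=2$, $T_1=3$ and $(p,q)=(1,1)$ in~\ref{examples}. Then $r_-=r$ and the volume tends to $1+r$. If $r>1$, then~\eqref{period} shows that all closed orbits off $L$ have period at least $1+r>2$, so $T_{\min}=T_0$. Their rotation numbers are at least $r>1$, while $\rho_0=\frac53$ and $\rho_1=\frac52$. These forms are therefore dynamically convex. The case $r=1$ follows by letting $r$ decrease to $1$. \qed

\subsection{Proofs of Theorem~\ref{forcing} and Corollary~\ref{few}}

We need two known results. The first is a refinement of Theorem~\ref{hry} contained in~\cite[Theorem 1.3]{HS}: the orbit $P_0$ bounds a $\partial$-strong global surface of section, that is, one which extends to a cross-section of the blown-up flow. Hence $\ell_0(\nu)>0$ for all invariant probability measures on $M$.

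The second is a theorem of Franks~\cite{Fr}. Let a homeomorphism of the closed annulus be isotopic to the identity and preserve a finite measure of full support, and fix a lift. If a reduced fraction $p/q$ lies in the closed interval between the rotation numbers of two points, then there is a point of period $q$ and rotation number $p/q$.

\begin{proof}[Proof of Theorem~\ref{forcing}]
If $(p,q)$ were non-resonant, we would have $r_-\geq0$, and~\eqref{deficit} would contradict Theorem~\ref{main}. So $\ell_1(\nu)/\ell_0(\nu)=p/q$ for some $\nu$.

The flow on $M$ is transverse to a fibration by annuli in the class $\ell_0$. For a suitable lift of the return map, the ratios $\ell_1/\ell_0$ of ergodic measures are rotation numbers of points. By ergodic decomposition $p/q$ lies between two of them. Franks' theorem gives a closed trajectory of type $(p,q)$ in $M$.

By the proof of Lemma~\ref{frames}, the ratio $\ell_1/\ell_0$ equals $\rho_1-1$ on $\partial_1M$ and $(\rho_0-1)^{-1}$ on $\partial_0M$. If $p/q$ is neither of these, the trajectory lies in $S^3\setminus L$.
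\end{proof}

\begin{proof}[Proof of Corollary~\ref{few}]
By the argument just given, every resonant pair is the type of a closed orbit in $S^3\setminus L$. An orbit of type $(n,1)$ is a fixed point of the return map of a disk bounded by $P_0$, so it is a Hopf orbit by Theorem~\ref{hry}. Hence all pairs $(n,1)$ are non-resonant, and Theorem~\ref{systolic} with $r=0$ gives the first claim.

Suppose that $(3,2)$ is non-resonant too, and let $\tau=T_1/T_0$. For each of these pairs, Theorem~\ref{main} gives
\[
\vol(\lambda)/T_0^2\geq\tau-(1+\tau)\,|q\tau-p| .
\]
If $1\leq\tau\leq\frac43$, the pair $(1,1)$ gives the bound $1+\tau-\tau^2\geq\frac59$. If $\frac43\leq\tau\leq\frac73$, one of $(3,2)$ and $(2,1)$ has $|q\tau-p|\leq\frac13$, which gives $(2\tau-1)/3\geq\frac59$. If $\tau\geq\frac73$, the nearest integer gives $(\tau-1)/2\geq\frac23$.
\end{proof}

\end{document}
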